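\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}\newcommand{\cM}{{\cal M}}
\newcommand{\bv}[1]{\mathbf{#1}}
\begin{document}
\begin{center}
{\Large\bf Two-particle decays of $B_c$ meson into charmonium of any
orbital momentum, to all orders in the quark velocities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-gluon amplitude of $B_c\to c\bar c[{}^{2S+1}L_J]\pi$ is reduced to
one-dimensional integrals for every $L$, with no expansion in the relative
quark momentum of either meson. When the motion inside $B_c$ is neglected,
the amplitudes with $\pi$ and $\rho$ are finite sums of Legendre functions.
Their lowest order gives all pion widths in one formula and corrects the known
$^3D_1$ width. We also determine the domain of convergence of the velocity
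expansion of the pion amplitudes. For equal relative momenta $p$ and gluon
virtuality $k^2$ it is $4p^2<|k^2|$, which the usual estimates for $B_c$ and
charmonium do not satisfy.
\end{abstract}

\section{Introduction}
The decays
\begin{equation}
B_c^+\to c\bar c[{}^{2S+1}L_J]\,\pi^+(\rho^+)
\label{dec}
\end{equation}
are now measured beyond the S-wave. The LHCb Collaboration \cite{lhcb} has
found
$$
\Gamma(B_c^+\to\chi_{c2}\pi^+)/\Gamma(B_c^+\to J/\psi\pi^+)
=0.37\pm0.06\pm0.02\pm0.01 .
$$
In the hard-soft factorization \cite{early,nrqcd} the spectator quark receives
its recoil from a hard gluon, and the amplitude is expanded in the relative
momenta of the bound quarks. Kiselev, Pakhomova and Saleev \cite{kps}
calculated the first nonvanishing term for $L\le2$ and obtained 1.4 for this
ratio. It is therefore important to know the terms that were left out.

The expansion in $\alpha_s$ has since been carried to one loop for the S and
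P-waves \cite{nlo,cq} and to two loops for the S-waves \cite{nnlo}, always at
the lowest order in the velocities. The first velocity corrections were
calculated for the S-waves in \cite{zhuS} and for the P-waves in \cite{zhuP}.
The D-waves have also been studied with the Bethe--Salpeter equation and QCD
sum rules \cite{dwave}. Within the hard-soft factorization we know of no
velocity correction for $L=2$, no result for $L>2$, and no result beyond the
first velocity correction for any $L$.

Here we remove the restrictions on $L$ and on the order in the velocities for
the amplitude of order $\alpha_s$. We use the exact spin projectors of
\cite{proj}. The idea of keeping the full velocity dependence of a hard
amplitude is taken from \cite{resum}, where it was applied to other processes.
What makes the calculation possible in (\ref{dec}) is that each quark
propagator depends on the direction of only one of the two relative momenta.
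One angular integration then involves the gluon propagator alone.

As in \cite{kps}, we factorize the light meson current and keep only the
color-singlet quark-antiquark components of the heavy mesons. The words ``all
orders'' refer to this contribution. Loop corrections, nonfactorizable
diagrams, Fock states with gluons and S--D mixing are not included.

Section 2 sets up the amplitude and performs the inner angular integrations.
Section 3 contains the pion amplitudes, the widths, the first corrections and
the domain of convergence. The results are discussed in the Conclusion, and the
decays with $\rho$ are treated in the Appendix.

\section{Hard-soft factorization at finite relative momenta}
We consider the conjugate state $b\bar c$. The momenta of $B_c$ and charmonium
are $p_i=m_iv_i$, $i=1,2$, and the light meson has momentum $p_3$ and mass
$m_3$. Put
$$
w=v_1\cdot v_2=\cosh\eta,\qquad \sigma=\sinh\eta,\qquad y=w-1,\qquad
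x=m_2/m_1 .
$$
The spectator has momentum $m_cu_1$ in $B_c$ and $m_cu_2$ in charmonium. Its
rapidity $\zeta_i$ inside meson $i$ is related to the relative momentum by
$$
s_i=\sinh\zeta_i=|\bv q_i|/m_c,\qquad c_i=\cosh\zeta_i=u_i\cdot v_i .
$$
We abbreviate $s=s_2$, $c=c_2$. The $b$ quark has $m_b\sinh\zeta_b=m_cs_1$ and
$c_b=\cosh\zeta_b$. The hard amplitude is calculated on shell, so in it
$m_1=m_bc_b+m_cc_1$ and $m_2=2m_cc$. Define
\begin{equation}
\delta=\frac{m_b-m_c}{m_1},\quad \Sigma=\frac{m_b+m_c}{m_1},\quad
r=\Sigma-\delta,\quad \kappa=c_1+\delta .
\end{equation}
The mass-shell condition of the $b$ quark reads $\kappa\Sigma=1+\delta c_1$.
Components refer to the charmonium rest frame, where $v_1=(w,\sigma\hat{\bv z})$
and $u_2=(c,s\bv n)$. A spatial vector $\bv a$ is identified with
$a=(0,\bv a)$.

The gluon is attached either to the produced $c$ quark or to the $b$ quark.
With $D=u_1\cdot u_2-1$, the three denominators are
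\begin{align}
k^2&=-2m_c^2D,\nonumber\\
(p_2-m_cu_1)^2-m_c^2&=-4m_c^2c\,(v_2\cdot u_1-c),\label{den}\\
(p_1-m_cu_2)^2-m_b^2&=-2m_1m_c\,(v_1\cdot u_2-c_1).\nonumber
\end{align}

The projectors are obtained by boosting the two spinors in the rest-frame
matrices $(1+\slashed v_1)\gamma_5$, $\gamma_5(1+\slashed v_2)$ and
$\slashed\varepsilon(1+\slashed v_2)$. This gives
\begin{align}
\Pi_1&=\cN(\slashed v_1+\delta)(1+\slashed u_1)\gamma_5,
&&\cN=(2\kappa m_b/m_1)^{-1/2},\nonumber\\
\Pi_2&=\gamma_5(c+\slashed v_2+s\,\slashed n\slashed v_2),&&S=0,\label{proj}\\
\Pi_2&=s\varepsilon_n+\slashed a+is\,\slashed m\gamma_5
+\slashed b\slashed v_2,&&S=1,\nonumber
\end{align}
where $\varepsilon_n=\boldsymbol\varepsilon\cdot\bv n$ and
$$
\bv a=c\boldsymbol\varepsilon-(c-1)\varepsilon_n\bv n,\qquad
\bv b=\boldsymbol\varepsilon+(c-1)\varepsilon_n\bv n,\qquad
\bv m=\boldsymbol\varepsilon\times\bv n .
$$
For spinors of unit norm the spin-coupled products are $\Pi_1/\sqrt{8c_1c_b}$
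and $\Pi_2/(\sqrt8\,c)$. The gluon vertices turn the projectors into
$G_i=\gamma^\mu\Pi_i\gamma_\mu$:
\begin{align*}
G_1&=2\cN(\slashed v_1+\delta\slashed u_1-2\kappa)\gamma_5,\\
G_2&=\gamma_5(2\slashed v_2-4c)\quad(S=0),\qquad
G_2=4s\varepsilon_n-2\slashed a+2is\,\slashed m\gamma_5\quad(S=1).
\end{align*}
Up to a phase, the matrix element of any current $\bar c\,\Gamma b$ is then
\begin{equation}
\frac{8\pi\alpha_s\sqrt{m_1m_2}}{3m_c^3}
\int\frac{d\bv q_1\,d\bv q_2}{(2\pi)^6}\,
\frac{\Psi_1(\bv q_1)\Psi_2^*(\bv q_2)}{c\sqrt{c_1c_b}}\;
\frac14{\rm Tr}\,[\Gamma(\cM^c+\cM^b)],
\label{me}
\end{equation}
\begin{equation}
\cM^c=-\frac{\Pi_1G_2(1+2c\slashed v_2-\slashed u_1)}{4cD(v_2\cdot u_1-c)},
\qquad
\cM^b=-\frac{(\slashed v_1-\frac r2\slashed u_2+\frac{m_b}{m_1})G_1\Pi_2}
{2D(v_1\cdot u_2-c_1)} .
\label{MM}
\end{equation}
For the pion, the Ward identity replaces $\slashed p_3(1-\gamma_5)$ by the
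densities $\Gamma=1$ and $\Gamma=\gamma_5$ with the factors $m_-=m_b-m_c$ and
$m_+=m_b+m_c$. By parity, the first produces the states $^1L_L$ and $^3L_L$,
and the second produces $^3L_{L\pm1}$.

To project on partial waves, take a real harmonic $Y=Y_{J\lambda}(\bv n)$, put
$j=\sqrt{J(J+1)}$, and introduce the vector harmonics \cite{vmk}
$$
\bv N=\bv nY,\qquad \bv E=\boldsymbol\nabla_{\!n}Y/j,\qquad
\bv M=\bv n\times\bv E .
$$
Let $T_0$ be the singlet trace in (\ref{me}), including the factor $1/4$,
averaged over the direction of $\bv q_1$ and integrated with
$Y\,d\Omega_n/\sqrt{4\pi(2J+1)}$. Let $T_N,T_E,T_M$ be defined likewise, with
$\boldsymbol\varepsilon Y$ replaced by $\bv N,\bv E,\bv M$. Then
\begin{align}
T(^1L_L)&=T_0,&T(^3L_{L+1})&=\frac{\sqrt J\,T_N+\sqrt{J+1}\,T_E}{\sqrt{2J+1}},
\nonumber\\
T(^3L_L)&=T_M,&T(^3L_{L-1})&=\frac{\sqrt J\,T_E-\sqrt{J+1}\,T_N}{\sqrt{2J+1}} .
\label{comb}
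\end{align}
The function $\tilde T=T/(s^Lc\sqrt{c_1c_b})$ is a power series in $s_1^2$ and
$s^2$. If $\phi_L(q)$ is the radial momentum wave function, then up to a phase
$$
\int\frac{q^2dq}{(2\pi)^3}\,q^L\phi_L=\frac{R_2^{(L)}(0)}{4\pi\nu_L},\qquad
\nu_L=\frac{L!}{(2L+1)!!}.
$$
With the decay momentum $m_2\sigma$, eq.~(\ref{me}) gives the width
\begin{equation}
\Gamma_\pi=\frac{F\,m_2^2\,\sigma}{36\pi m_1m_c^{2L+6}}\,
\frac{(2J+1)|R_2^{(L)}(0)|^2}{\nu_L^2}\;m_\mp^2|\langle\tilde T\rangle|^2 .
\label{width}
\end{equation}
Here $F=\alpha_s^2G_F^2V_{bc}^2f_\pi^2a_1^2|R_1(0)|^2$ as in \cite{kps}. The
brackets replace each power of $\bv q_i^2$ by the corresponding normalized
NRQCD matrix element.

The angular integrals follow from one rule. Let $f$ depend on
$\bv n\cdot\bv e$, where $\bv e$ is a unit vector, and let
$f_l=\frac12\int_{-1}^1P_lf\,dz$. The addition theorem multiplies a harmonic of
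orbital momentum $l$ by $f_l$. Applied to the combinations in (\ref{comb}), it
shows that averaging with $f$ over $\bv n$ acts as
\begin{equation}
Y\to f_JY,\quad \bv M\to f_J\bv M,\quad
\bv N\to f^\parallel\bv N+f^\times\bv E,\quad
\bv E\to f^\times\bv N+f^\perp\bv E .
\label{rule}
\end{equation}
The right-hand sides are taken at $\bv n=\bv e$, and
$$
f^\parallel=\frac{Jf_{J-1}+(J+1)f_{J+1}}{2J+1},\quad
f^\perp=\frac{(J+1)f_{J-1}+Jf_{J+1}}{2J+1},\quad
f^\times=\frac{j(f_{J-1}-f_{J+1})}{2J+1}.
$$
Suppose that in some frame one spectator velocity has rapidity $\zeta$ and
direction $\bv n$, and the other has rapidity $\varphi>\zeta$ and direction
$\bv e$. By Neumann's integral, the moments of $1/D$ are
\begin{equation}
I_l(\varphi,\zeta)=\frac{Q_l(\xi)}{\sinh\varphi\sinh\zeta},\qquad
\xi=\frac{\cosh\varphi\cosh\zeta-1}{\sinh\varphi\sinh\zeta}.
\label{I}
\end{equation}
The Legendre function $Q_l$ equals $P_lQ_0$ minus a polynomial in $\xi$, and
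\begin{equation}
Q_0(\xi)=\zeta+\ln\frac{1-e^{-\varphi-\zeta}}{1-e^{-\varphi+\zeta}} .
\label{Q0}
\end{equation}

In $\cM^b$ the direction of $\bv q_1$ enters only through $G_1/D$. Put
$h=v_1\cdot u_2=\cosh\varphi$ and $g=I_0(\varphi,\zeta_1)$. The average of $1/D$
is $g$. The average of $u_1/D$ lies in the plane of $v_1$ and $u_2$, and its
products with these vectors are $c_1g$ and $g+1$. Hence it equals
$$
(c_1g-\beta h)v_1+\beta u_2,\qquad \beta=\frac{(c_1h-1)g-1}{h^2-1}.
$$
Since $\slashed u_2\gamma_5\Pi_2=\gamma_5\Pi_2$, the average of $G_1\Pi_2/D$ is
$2\cN(e_1\slashed v_1-e_0)\gamma_5\Pi_2$, where
$$
e_0=2\kappa g-\delta\beta,\qquad e_1=\kappa\Sigma g-\delta\beta h .
$$
Multiplying by the propagator, we find the averaged diagram
\begin{equation}
\overline{\cM^b}=(\cA+\cB\slashed v_1)\gamma_5\Pi_2,\qquad
\cA=\cN\,\frac{\delta e_0+(rh-1)e_1}{h-c_1},\quad
\cB=\cN\,\frac{e_0-\Sigma e_1}{h-c_1}.
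\label{AB}
\end{equation}
Its singlet scalar, triplet scalar and triplet pseudoscalar traces are
\begin{equation}
c\cA+w\cB,\qquad i\sigma s\,m_z\cB,\qquad s\varepsilon_n\cA+\sigma a_z\cB .
\label{trb}
\end{equation}

In $\cM^c$ write instead $u_1=(h,\bv u)$. The matrix
$-\frac14(1+\slashed u_1)\gamma_5G_2(1+2c\slashed v_2-\slashed u_1)$ is unchanged
by left multiplication by $\slashed u_1$. It therefore equals
$(1+\slashed u_1)Z$, where $Z$ is its part odd in the Dirac matrices. Thus
\begin{equation}
\cM^c=\cN\cC(\slashed v_1+\delta)(1+\slashed u_1)Z,\qquad
\cC=\frac1{cD(h-c)} .
\label{Mc}
\end{equation}
For a spatial vector $a$ and $\bv a'=\bv u\times\bv a$ one has
$\slashed u_1\slashed a\slashed v_2=-h\slashed a-(\bv u\cdot\bv a)\slashed v_2
+i\slashed a'\gamma_5$. This gives $Z=\slashed V$ for $S=0$ and
$Z=\gamma_5(\slashed U+i\slashed W\gamma_5)$ for $S=1$, with
\begin{align}
V&=(2c^2-1)v_2+(h-c)u_1,\nonumber\\
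U&=(2s\varepsilon_n-\bv u\cdot\bv a)(u_1-cv_2)+ch\,\bv a
+cs\,\bv u\times\bv m,\label{VUW}\\
W&=-s(\bv u\cdot\bv m)(u_1-cv_2)+s(ch-1)\bv m-c\,\bv u\times\bv a .\nonumber
\end{align}
The three traces that correspond to (\ref{trb}) are
\begin{equation}
\cN\cC\,(v_1+\delta u_1)\cdot\{V,\ -iW,\ -U\}.
\label{trc}
\end{equation}
At fixed $u_1$ the direction $\bv n$ enters only through $D$ and the
polarization vectors. The rule (\ref{rule}) with $\bv e=\bv u/|\bv u|$ therefore
performs the integration over $\bv n$.

\section{Results}
For the pion only $\lambda=0$ contributes. After normalization $Y$ becomes
$P_J(z)$ and $E_z$ becomes $\pi_J=(1-z^2)P_J'(z)/j$. The polarizations
$\bv N,\bv E,\bv M$ correspond to
$$
(\varepsilon_n,\bv a,\bv m)=(Y,\bv N,0),\quad(0,c\bv E,-\bv M),\quad
(0,c\bv M,\bv E).
$$
In each diagram the remaining azimuthal integral is trivial, and $h$ is linear
in the remaining polar cosine. Write $h=\cosh\varphi$, $\bar h=\sinh\varphi$,
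and drop the common factor $i$ in $T_M$. For $\zeta_1+\zeta_2<\eta$ and
$X=0,N,E,M$ we obtain our main result,
\begin{equation}
T_X=\frac1{2\sigma s}\int\limits_{\eta-\zeta_2}^{\eta+\zeta_2}
d\varphi\,\bar h\,\tau^b_X
+\frac{\cN}{2\sigma s_1c}\int\limits_{\eta-\zeta_1}^{\eta+\zeta_1}
d\varphi\,\frac{\bar h\,\tau^c_X}{h-c}\,.
\label{main}
\end{equation}
In the first integral $z=(wc-h)/(\sigma s)$, and (\ref{trb}) gives
\begin{equation}
\tau^b_0=(c\cA+w\cB)P_J,\quad \tau^b_N=(s\cA+\sigma z\cB)P_J,\quad
\tau^b_E=c\sigma\cB\pi_J,\quad \tau^b_M=s\sigma\cB\pi_J .
\end{equation}
In the second, $z=(wh-c_1)/(\sigma\bar h)$ is the cosine of the polar angle of
$\bv u$, and $I_l=I_l(\varphi,\zeta_2)$. With
$\omega=\kappa\bar h+c(w-c_1h)/\bar h$, eqs.~(\ref{trc}) and (\ref{rule}) give
\begin{align}
\tau^c_0&=[(2c^2-1)(w+\delta h)+\kappa(h-c)]\,I_JP_J,\nonumber\\
\tau^c_N&=\{2s[c(w+\delta h)-\kappa]I_J+\omega I^\parallel\}P_J
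+ch\sigma I^\times\pi_J,\nonumber\\
\tau^c_E&=c\omega I^\times P_J+c\sigma(chI^\perp+s\bar hI_J)\pi_J,
\label{tauc}\\
\tau^c_M&=\frac{s(h-c)(c_1h-w)}{\bar h}I^\times P_J
+\sigma[c^2\bar hI_J+s(ch-1)I^\perp]\pi_J .\nonumber
\end{align}
These formulae hold for all $J$, quark masses and recoils in the stated range.
In the variable $e^\varphi$ the integrands contain only rational functions and
one power of the logarithm (\ref{Q0}), so they integrate to dilogarithms. The
integral form is shorter. As a check, for $m_b=m_c$ and $J=0$ the two diagrams
in $T_0$ are interchanged by $\zeta_1\leftrightarrow\zeta_2$, as they must be.

\paragraph{Closed form at $\zeta_1=0$.}
Now $u_1=v_1$, $\delta=1-r$ and $\cN=1/(1+\delta)$. With $d=w-c$ we have
\begin{equation}
D=cw-1-\sigma sz,\qquad \cA=\frac\delta{D^2}+\frac rD,\qquad
\cB=\frac1{D^2},\qquad \cC=\frac1{cdD}.
\label{static}
\end{equation}
The traces (\ref{trc}) reduce to $c(2cw-1)\cC$, $0$ and
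$[2s(cw-1)\varepsilon_n+\sigma a_z]\cC$. The moments of $1/D$ and $1/D^2$ are
$$
I=I_J(\eta,\zeta_2),\qquad K=-Q_J'(\xi)/(\sigma s)^2 .
$$
Legendre's equation and $\xi^2-1=d^2/(\sigma s)^2$ show that the averages of
$\pi_J/D$ and $\pi_J/D^2$ are $d^2K/(j\sigma s)$ and $jI/(\sigma s)$.
Eliminating $z$ from the numerators in favor of $D$, we get
\begin{align}
T_0&=\Bigl(\frac{2cw-1}{d}+rc\Bigr)I+(w+\delta c)K,&T_M&=jI,\nonumber\\
T_N&=s\Bigl(\frac{2cw-1}{cd}+r\Bigr)I+\Bigl(\frac{cw-1}s+\delta s\Bigr)K,&
T_E&=\frac1s\Bigl(cjI+\frac dj K\Bigr).
\label{closed}
\end{align}
For $J=0$ the term $-1/(scd)$ must be added to $T_N$. Note that the $^3L_L$
states receive only the $b$-quark diagram, and that their amplitude has one
pole in $D$ fewer than the others. The suppression of $\chi_{c1}$ and $^3D_2$
found in \cite{kps} thus has a common origin.

\paragraph{Widths at the lowest order.}
We insert in (\ref{closed}) the expansion
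\begin{equation}
Q_J(\xi)=\frac{\nu_J}{\xi^{J+1}}
\Bigl[1+\frac{(J+1)(J+2)}{2(2J+3)\xi^2}+\dots\Bigr].
\label{Qexp}
\end{equation}
For three of the four families its first term suffices. At $s\to0$,
\begin{gather*}
T_0=\nu_J\frac{(s\sigma)^J}{y^{J+2}}[3w-r+ry+J(w+\delta)],\qquad
T_M=j\nu_J\frac{(s\sigma)^J}{y^{J+1}},\\
T_N=\sqrt{\tfrac J{J+1}}\,T_E=(J+1)\nu_J\frac{s^{J-1}\sigma^J}{y^{J+1}}
\qquad(J\ge1).
\end{gather*}
For $J=L-1\ge1$ these terms cancel in (\ref{comb}), and the next order is
$$
T_N-\sqrt{\tfrac J{J+1}}\,T_E=\nu_J\frac{s^{J+1}\sigma^J}{y^{J+2}}
\Bigl[\frac{J(J+2)(w+1)}{2J+3}+\frac{5w-1}2+\Bigl(r-\frac J2\Bigr)y
+(J+1)\delta\Bigr].
$$
For $J=0$ one finds $T_N=s(3w-r+ry)/y^2$. For a massless pion $r=x$,
$y=(1-x)^2/(2x)$ and $\sigma=(1-x^2)/(2x)$. Then (\ref{width}) becomes
\begin{equation}
\Gamma_\pi=\frac{32}{9\pi}\,F\,\frac{4^L(2L+1)|R_2^{(L)}(0)|^2}{m_2^{2L+3}}\,
\frac{(1+x)^{2L+1}}{(1-x)^{2L+5}}\;t^2,
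\label{LO}
\end{equation}
where
\begin{align*}
t(^1L_L)&=(1+x)(3-2x+x^2)+L(1+2x-x^2),\\
t(^3L_L)&=\sqrt{L(L+1)}\,(1-x)^2,\\
t(^3L_{L+1})&=(L+2)\sqrt{\frac{L+1}{2L+1}}\,(1+x),\\
t(^3L_{L-1})&=\sqrt{\frac L{2L+1}}\Bigl\{(L+2)(1+x)+(2L+1)\frac{1-x}{1+x}
\Bigl[2x+\frac{(4-L+2x)(1-x)}{2L}\Bigr]\Bigr\}.
\end{align*}
The last line holds for $L\ge2$, while $t(^3P_0)=\sqrt3\,(3-2x+x^2)$.

Equation (\ref{LO}) reproduces nine of the ten pion widths of \cite{kps},
including their normalization. (The $^1D_2$ polynomial is $x^3-3x^2+5x+5$, as
in the appendix of that paper.) For the tenth we find
\begin{equation}
\Gamma(B_c\to{}^3D_1\,\pi)=\frac{256}{9\pi}F\frac{|R_2''(0)|^2}{m_2^7}
\frac{(1+x)^3}{(1-x)^9}\,(5x^3-17x^2+31x+13)^2 ,
\label{D1}
\end{equation}
whereas \cite{kps} has the polynomial $5x^3-22x^2+41x+8$.

The difference comes from the projector. That of \cite{kps} is proportional to
$(\slashed u_2-1)\slashed\varepsilon(1+\slashed u_c)$, where $u_c$ is the
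velocity of the $c$ quark. This equals $-2\Pi_2$ with $\boldsymbol\varepsilon$
replaced by $\bv a$, so it multiplies $T_E$ by a spurious factor
$c=1+s^2/2+\dots$ At the lowest order this matters only where the leading terms
cancel, that is, for $J=L-1\ge1$. For $^3D_1$ it subtracts $5(1-x)^2$ from the
polynomial in (\ref{D1}), which is exactly the discrepancy. At $x=3.0/6.3$ the
corrected width is larger by 12\%.

The first new multiplet is $L=3$. At the same $x$, eq.~(\ref{LO}) gives
$$
\Gamma(^1F_3):\Gamma(^3F_2):\Gamma(^3F_3):\Gamma(^3F_4)=2.34:1.42:0.029:1 .
$$

\paragraph{First corrections.}
At fixed $w$, $m_b$ and $m_c$ write
$\tilde T=\tilde T_{\rm LO}(1+C_1s_1^2+C_2s^2+\dots)$, and put $\mu=m_c/m_b$,
$r=2\mu/(1+\mu)$. We give the coefficients for the families $^3L_{L+1}$ and
$^3L_L$, which contain $J/\psi$, $\chi_{c1,c2}$, $\psi_2(3823)$ and
$\psi_3(3842)$. Equations (\ref{closed}) and (\ref{Qexp}), together with the
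factor $1/c$ in $\tilde T$, yield
\begin{align}
C_2(^3L_{L+1})&=\frac{[J(J+1)(5-2r)+3J+1]/y+2J(2+r)-(J+1)(J^2+J+1)}
{2(J+1)(2J+1)},\nonumber\\
C_2(^3L_L)&=\frac{(L+1)/y-(L+2)^2}{2(2L+3)} .
\label{C2}
\end{align}
For $C_1$ we expand (\ref{main}). With $b_0=5\mu/6-(1-\mu)^2/8$, to order $s_1^2$,
\begin{gather*}
\frac{\cB}{\sqrt{c_1c_b}}=\frac{1+b_0s_1^2}{(h-1)^2}+\frac{2s_1^2}{3(h-1)^3},
\qquad \kappa=\frac2{1+\mu}\Bigl[1+\frac{1+\mu^2}4s_1^2\Bigr],\\
\frac{\cN}{\sqrt{c_1c_b}}=\frac{1+\mu}2
\Bigl[1-\frac{3-2\mu+3\mu^2}8s_1^2\Bigr].
\end{gather*}
The function $\cA$ does not enter these two families at order $s^L$. The second
integral in (\ref{main}) is expanded about $\varphi=\eta$. Listing the $b$-quark
diagram first and the $c$-quark diagram second, we obtain
\begin{align}
C_1(^3L_{L+1})&=\frac{L+1}{L+2}\Bigl[b_0+\frac{L+2}{3y}\Bigr]
+\frac1{L+2}\Bigl[\frac{(L+2)(2+\mu)}{6y}-\frac{(1-\mu)^2}8-\frac16\Bigr],
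\nonumber\\
C_1(^3L_L)&=\Bigl[b_0+\frac{L+1}{3y}\Bigr]
+\frac{1+\mu}6\Bigl[\frac1y+\frac1L\Bigr].
\label{C1}
\end{align}
Numerical values are shown in Table~\ref{tab}.

The $1/y$ terms for $^3L_{L+1}$ can be checked without Dirac algebra. At small
recoil $\bv k$, with $\bv k^2=2m_c^2y$, the pseudoscalar density is an overlap of
Schr\"odinger wave functions. One Coulomb iteration of either wave function
gives a kernel proportional to
$$
\frac{1}{(\bv k+\bv q_1-\bv q_2)^2}\left[
\frac{\boldsymbol\varepsilon\cdot(\bv k+\delta\bv k+\delta\bv q_1)}
{(\bv k+\bv q_1)^2-\bv q_2^2}
+\frac{(1+\delta)\,\boldsymbol\varepsilon\cdot(\bv k+\delta\bv q_2)}
{(\bv k-\bv q_2)^2-\bv q_1^2}\right].
$$
Its expansion reproduces these terms in both (\ref{C2}) and (\ref{C1}). The
corrections in \cite{zhuS,zhuP} are organized differently, at fixed momentum
transfer and with the meson masses expanded. We have not obtained term-by-term
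agreement with them and do not use them as a check.

\begin{table}[th]
\caption{Velocity corrections to the pion amplitudes for the inputs of
\cite{kps}: $m_c=1.5$ GeV, $m_b=4.8$ GeV, $x=3.0/6.3$. The last line is for
$|\bv q_1|=|\bv q_2|=0.6$ GeV.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$^3S_1$&$^3P_2$&$^3D_3$&$^3P_1$&$^3D_2$\\ \hline
$C_1$&2.48&3.71&4.90&3.49&4.54\\
$C_2$&3.41&3.25&2.97&$-0.21$&$-0.40$\\
$C_1s_1^2+C_2s^2$&0.94&1.11&1.26&0.53&0.66\\ \hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Domain of convergence.}
The exact amplitude explains why these corrections are large.
{\it Fix $w>1$ and $m_b\ge m_c$, and let $0<s_1,s_2<1$. For every state
$^{2S+1}L_J$, the double series of the pion amplitude $\tilde T$ in $s_1^2$ and
$s_2^2$ converges absolutely if}
\begin{equation}
\zeta_1+\zeta_2<\eta ,
\label{conv}
\end{equation}
{\it and does not converge absolutely if $\zeta_1+\zeta_2>\eta$.}

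To prove the first statement, let $s_i$ be complex with
$|s_i|<\sinh\alpha_i<1$, where $\alpha_1+\alpha_2<\eta$. Since
$|\sinh\zeta|\ge\sinh|{\rm Re}\,\zeta|$, we have
$|{\rm Re}\,\zeta_i|<\alpha_i$. Take straight paths in (\ref{main}). On them
${\rm Re}\,\varphi>|{\rm Re}\,\zeta_1|$ in the first integral and
${\rm Re}\,\varphi>|{\rm Re}\,\zeta_2|$ in the second. Hence (\ref{Q0}) is
analytic, and $\bar h$ and the quark denominators do not vanish. The apparent
poles at $s_i=0$ are removable. For $|s_i|<1$ the quantities $c_i$, $c_b$ and
$m_1$ have positive real parts, and
$\kappa=(m_b/m_1)[1+\cosh(\zeta_b+\zeta_1)]$ is nonzero because
$|{\rm Im}(\zeta_b+\zeta_1)|<\pi$. So $\tilde T$ is analytic in the whole
bidisc, and its series converges absolutely there.

For the second statement it suffices to find a singularity at each point of the
line $\zeta_1+\zeta_2=\eta$ with $\zeta_i>0$. Indeed, absolute convergence
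beyond the line would make $\tilde T$ analytic at such a point. Let
$\Delta=\eta-\zeta_1-\zeta_2\to+0$. Put $\vartheta=\varphi-\zeta_1$ in the first
integral and $\vartheta=\varphi-\zeta_2$ in the second. Both start at
$\vartheta=\Delta$, where $z=1$.

Near this end $I_l\simeq-\ln\vartheta/\sinh^2\zeta$ for all $l$. Therefore
$I^\parallel\simeq I^\perp\simeq I_J$, while $I^\times$ stays bounded. Also
$\beta\simeq g$, so that
$$
\cB\simeq\cN(2\kappa-\Sigma-\delta)\frac g{s_1\vartheta},\qquad
\cA\simeq\delta\cB .
$$
In both integrals $\pi_J\simeq js_1(\vartheta-\Delta)/(\sigma s)$, and in the
second $\omega\simeq\sigma+\delta s$. Integration gives $T_E=O(\ln\Delta)$ and
\begin{gather}
T_0\simeq\Lambda(w+\delta c)\ln^2\Delta,\qquad
T_N\simeq\Lambda(\sigma+\delta s)\ln^2\Delta,\nonumber\\
T_M-T_M|_{\Delta=0}\simeq-\Lambda\,js_1\,\Delta\ln^2\Delta,\\
\Lambda=\frac{\cN}{4\sigma ss_1}
\Bigl[\frac{2\kappa-\Sigma-\delta}{s_1}+\frac{2c^2-1}{cs}\Bigr].\nonumber
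\end{gather}
Here $2\kappa-\Sigma-\delta=2(m_b/m_1)\cosh(\zeta_b+\zeta_1)>0$. The two
diagrams thus add with the same sign, and all four amplitudes (\ref{comb}) are
singular. This completes the proof.

At the boundary the spectator can have the same velocity in both mesons, so no
hard gluon is needed. For equal momenta $|\bv q_i|=p$, condition (\ref{conv})
reads
\begin{equation}
4p^2<|k^2|=2m_c^2(w-1),
\end{equation}
where $k^2$ is the gluon virtuality at zero relative momenta. The expansion
parameter is therefore four times the ratio $p^2/|k^2|$ used in \cite{kps}. For
the inputs of Table~\ref{tab} the limit is $p<0.57$ GeV. With
$\eta=\ln(m_1/m_2)$ taken from the physical masses and $m_c=1.5$ GeV, it is
0.54 GeV for $J/\psi$, 0.43 GeV for $\chi_{c2}$ and 0.37 GeV for $\psi_3(3842)$.
The momenta estimated in \cite{kps} are 0.6--0.7 GeV.

The statement proved concerns the hard amplitude. It carries over to the series
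of matrix elements when these obey
$\langle\bv q^{2n}\rangle=\langle\bv q^2\rangle^n$, the relation used for the
resummation of S-wave corrections in \cite{resum}.

\section{Conclusion}
We have extended the one-gluon description of $B_c\to c\bar c\,\pi$ to all
partial waves and to all orders in both relative momenta, eq.~(\ref{main}). At
$\bv q_1=0$ the amplitudes have the closed form (\ref{closed}), and the Appendix
gives the same for $\rho$ with its mass kept exactly. The lowest order
(\ref{LO}) covers every $L$ and corrects the $^3D_1$ width. Equations (\ref{C2})
and (\ref{C1}) include the first velocity corrections for the $^3D_2$ and
$^3D_3$ states.

The exact amplitude also shows when the expansion can be used. For relative
momenta of 0.6 GeV the first corrections to the amplitudes in Table~\ref{tab}
are 50--130\%, and condition (\ref{conv}) fails. It fails more strongly for the
heavier charmonia. The 30\% accuracy estimated in \cite{kps} is therefore not
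supported, and the difference between 1.4 and the measured $\chi_{c2}/J/\psi$
ratio is not a test of a controlled expansion. Our formulae do not remove this
difference. That would require a treatment of the soft-gluon region near
$\zeta_1+\zeta_2=\eta$ with the full bound-state wave functions.

\section*{Appendix}
The vector and axial currents select the odd part of the amplitude. For $\cM^c$
it is $\cN\cC(\delta+\slashed v_1\slashed u_1)Z$, so the reduction of Section 2
applies at any $\zeta_1$. We write out the case $\zeta_1=0$, with $\cA,\cB,\cC$
from (\ref{static}). For the singlet the odd part of $\cM^c+\cM^b$ is
$$
\cC\slashed V+\cA\slashed v_2
+\cB(c\slashed v_1+s\,\slashed v_1\slashed n\slashed v_2).
$$
For the triplet it is $\gamma_5(\slashed U'+i\slashed W'\gamma_5)$, where
$$
U'=\cC U+\cA\bv a+\cB(w\bv b+\sigma b_zv_2-s\varepsilon_nv_1),\qquad
W'=\cC W+s\cA\bv m-\sigma\cB\,\hat{\bv z}\times\bv b .
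$$
We apply (\ref{rule}) with $\bv e=\hat{\bv z}$. The time components, which need
$\lambda=0$, give an amplitude $H_t$. The transverse components of the two
currents, which need $|\lambda|=1$, give $H_1$ and $H_2$. The moments are linear
combinations of $I_l(\eta,\zeta_2)$ and $-Q_l'(\xi)/(\sigma s)^2$. With
$$
f_A=c\cA+w\cB+c^2w\cC,\qquad f_B=\cB+c^2\cC,\qquad f_C=\cA+(cw-1)\cC,
$$
and common phases dropped, the amplitudes are
\begin{align*}
0:\quad&H_t=[(2c^2-1+wd)\cC+\cA+(1+D)\cB]_J,\\
&H_1=ws\,\cB^\times,\qquad H_2=\sigma s\,\cB^\times;\\[1mm]
N:\quad&H_t=s(w\cB-2d\cC)_J+\sigma(d\cC-c\cB)^\parallel,\\
&H_1=[\cA+cw(\cB+\cC)]^\times,\qquad H_2=c\sigma(\cB+\cC)^\times;\\[1mm]
E:\quad&H_t=\sigma(cd\cC-\cB)^\times,\\
&H_1=f_A^\perp+cs\sigma\,\cC_J,\qquad H_2=\sigma f_B^\perp+s(f_C)_J;\\[1mm]
M:\quad&H_t=s\sigma d\,\cC^\times,\\
&H_1=(f_A)_J+cs\sigma\,\cC^\perp,\qquad H_2=\sigma(f_B)_J+sf_C^\perp .
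\end{align*}
The longitudinal polarization of $\rho$ satisfies
$\sigma m_3\varepsilon_3=(w-x)p_3-(m_3^2/m_1)v_2$. By the Ward identity, the
longitudinal amplitude multiplied by $m_3/m_1$ is
$$
H_\ell=\frac1\sigma\Bigl[(w-x)\frac{m_\mp}{m_1}\,T
-\frac{m_3^2}{m_1^2}H_t\Bigr],
$$
with $T$ from (\ref{closed}) and $w=(m_1^2+m_2^2-m_3^2)/(2m_1m_2)$. The physical
states are formed as in (\ref{comb}), and $\tilde H=H/(s^Lc)$. The width follows
from (\ref{width}) by the substitution
$$
f_\pi^2m_\mp^2|\langle\tilde T\rangle|^2\to f_\rho^2\Bigl[
m_1^2|\langle\tilde H_\ell\rangle|^2+m_3^2|\langle\tilde H_1\rangle|^2
+m_3^2|\langle\tilde H_2\rangle|^2\Bigr].
$$
The factor 2 from the two transverse polarizations has cancelled the factor
$1/2$ in the norm of $\bv E$ and $\bv M$ at the pole.

At the lowest order, with the inputs of \cite{kps}, these expressions give
$\Gamma_\rho/\Gamma_\pi=3.2$, $3.9$ and $51$ for $\eta_c$, $J/\psi$ and
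$\chi_{c1}$, in agreement with that paper. They also reproduce the dependence on
$w$ of the lowest-order form factors $V$ and $A_1$ of $h_c$ and $\chi_{c1}$, and
$A_1$ of $\chi_{c2}$, given in \cite{zhuP}.

\end{document}
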